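\documentclass{amsart}

\title{Edge states and their ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\spec}{\operatorname{spec}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
An edge state is a positive semidefinite block matrix, with positive
semidefinite partial transpose, from which no product state can be
subtracted without losing one of these two properties. The ranks of the two
matrices form its bi-rank. All bi-ranks of edge states on
$\C^2\otimes\C^n$ are determined for every $n$. In particular, the bi-rank
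$(6,6)$ does not occur on $\C^2\otimes\C^4$, which settles the case left
open in that dimension, while $(3k,3k)$ occurs on $\C^2\otimes\C^{2k}$ for
every $k\ge3$. The proofs rest on the factorization of a self-commutator
that arises in the normal completion problem. Edge states of large rank on
$\C^m\otimes\C^n$ are also constructed. Among them are states on
$\C^n\otimes\C^n$ of bi-rank $(n^2-1,n^2-2n+3)$ for all $n\ge6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nonzero positive semidefinite matrix $M$ acting on $\C^m\otimes\C^n$ is
called a \emph{state}; we do not normalize the trace. If
$M=[M_{ij}]_{i,j=1}^m$ with blocks of size $n\times n$, then
$\widetilde M=[M_{ji}]_{i,j=1}^m$ is its \emph{partial transpose}. A state
is \emph{separable} if it is a sum of product states
$(e\otimes f)(e\otimes f)^*$, and it is \emph{PPT} if $\widetilde M\ge0$.
Separable states are PPT. The converse holds for $m=2$, $n\le3$ \cite{Wor},
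and fails on $\C^2\otimes\C^4$ and $\C^3\otimes\C^3$ (see \cite{H}).

A small positive multiple of $(e\otimes f)(e\otimes f)^*$ can be subtracted
from a PPT state $M$, with $M$ and $\widetilde M$ remaining positive
semidefinite, exactly when
\begin{equation}\label{prod}
e\otimes f\in\range(M),\qquad \overline e\otimes f\in\range(\widetilde M).
\end{equation}
A PPT state for which \eqref{prod} has no solution with $e\otimes f\neq0$ is
called an \emph{edge state} \cite{KCKL,LKCH}. Subtracting the largest
possible multiple lowers one of the two ranks. Hence every non-separable PPT
state is an edge state plus a sum of product states. This leads to the
problem of finding all possible values of the \emph{bi-rank}
$(\rank M,\rank\widetilde M)$ of an edge state.

A general restriction was found in \cite{KKL}. If an edge state has bi-rank
$(mn-k,mn-l)$, then
\begin{equation}\label{kkl}
k+l\ge m+n-2,
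\end{equation}
and equality requires that
\begin{equation}\label{kraw}
\sum_{i+j=m-1}(-1)^i\binom ki\binom lj=0 .
\end{equation}
On $\C^3\otimes\C^3$ the list of bi-ranks was completed in \cite{KO}; see
\cite{HaK} for recent work on the largest of them. On $\C^2\otimes\C^4$, the
bi-rank $(5,5)$ occurs by \cite{H}, and $(5,6)$, $(6,5)$ occur by
\cite{AGKL}. The results of \cite{KCKL,SKL,KKL} exclude all other pairs
except $(6,6)$. This last pair has, to our knowledge, remained undecided,
and the classification on $\C^2\otimes\C^4$ is listed as open in \cite{CKK}.
It cannot be excluded by looking at the two ranges alone, since there are
pairs of six-dimensional subspaces for which \eqref{prod} has no nontrivial
solution. On $\C^2\otimes\C^n$, non-separable PPT states of all feasible
bi-ranks were constructed in \cite{CD}, without the edge requirement.

We solve the problem for $m=2$ and all $n$. Say that $M$ has \emph{full
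support} if $\range(M)$ is not contained in $\C^2\otimes\mathcal H$ for any
proper subspace $\mathcal H$ of $\C^n$.

\begin{thm}\label{main}
An edge state on $\C^2\otimes\C^n$ of full support and bi-rank $(r,s)$
exists if and only if $n\ge4$, $\min\{r,s\}\ge n+1$, and one of the
following holds:
\begin{itemize}
\item[(i)] $r+s\le 3n-1$;
\item[(ii)] $r=s=3n/2$ and $n\ge6$.
\end{itemize}
In particular, the bi-ranks of edge states on $\C^2\otimes\C^4$ are exactly
$(5,5)$, $(5,6)$, and $(6,5)$.
\end{thm}

Our starting point is the treatment of bi-rank $(n+1,n+1)$ by
Kaliuzhnyi-Verbovetskyi, Spitkovsky and Woerdeman \cite{KSW}, which builds
on the link between separability and normal completions found in \cite{W}.
There the Schur complements of $M$ and $\widetilde M$ give a factorization
$B^*B-BB^*=xx^*-yy^*$, and one asks whether $x$ and $y$ can serve as the
border of a normal matrix with corner $B$. The matrix $B$ determines $x$ and
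$y$ only up to a hyperbolic rotation, and the answer depends on the
rotation. We use the same factorization in higher rank. The freedom of
rotation allows us both to put a given state in general position and to
construct states without product vectors.

Section~\ref{sec:red} restates the problem in these terms. In
Section~\ref{sec:66} we exclude the bi-rank $(6,6)$. We show that a generic
state of this bi-rank has an indefinite analogue of a normal completion, of
size $8$, and then compare inertias. Section~\ref{sec:constr} contains the
constructions and the proof of Theorem~\ref{main}.

In Section~\ref{sec:mn} we turn to larger $m$. We show that for $m,n\ge12$
every pair with $k+l=m+n-1$ is attained, as is a large region of pairs with
greater sum. We also consider the bi-rank $(n^2-1,n^2-2n+3)$ on
$\C^n\otimes\C^n$, for which \eqref{kkl} is an equality. Edge states of this
bi-rank were shown to exist for $3\le n\le1000$ in \cite{CKK}, and were
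conjectured there to exist, within a specific family, for all $n\ge3$. We
prove existence for all $n\ge6$, using a different family.

\section{Edge states and self-commutators}\label{sec:red}

For $B\in\C^{n\times n}$ put $\Delta(B)=B^*B-BB^*$. We call $(B,X,Y)$ a
\emph{triple of type $(p,q)$} if each of $X\in\C^{n\times p}$ and
$Y\in\C^{n\times q}$ has linearly independent columns and
\begin{equation}\label{fact}
\Delta(B)=XX^*-YY^*.
\end{equation}
With $C=BB^*+XX^*=B^*B+YY^*$, such a triple defines the PPT state
\begin{equation}\label{M}
M=\begin{bmatrix}I_n&B^*\\B&C\end{bmatrix},\qquad
\widetilde M=\begin{bmatrix}I_n&B\\B^*&C\end{bmatrix},
\end{equation}
which has full support and bi-rank $(n+p,n+q)$. If $M$ is an edge state, we
speak of an \emph{edge triple}. The facts in this section are essentially
known \cite{KCKL,SKL,KKL}; we prove them in the form that we need.

\begin{lem}\label{red}
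Up to a congruence by $I_2\otimes S$ with $S$ invertible, every edge state
of full support on $\C^2\otimes\C^n$ is defined by a triple. A triple is an
edge triple if and only if
\begin{itemize}
\item[(a)] $\range(X)\cap\range(Y)=\{0\}$, and
\item[(b)] for every $z\in\C$, the only solution of
\begin{equation}\label{sys}
(zI_n-B)f\in\range(X),\qquad(\overline zI_n-B^*)f\in\range(Y)
\end{equation}
is $f=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M$ be an edge state of full support, and let $M_{11}f=0$. Positivity of
$M$ and $\widetilde M$ gives $M_{21}f=M_{12}f=0$. Thus both matrices map
$e_2\otimes f$ to $e_2\otimes M_{22}f$. The edge property forces
$M_{22}f=0$, and full support then forces $f=0$. So we may take
$S=M_{11}^{-1/2}$; this congruence preserves the bi-rank and the edge
property. Factoring the Schur complements $C-BB^*$ and $C-B^*B$ yields $X$
and $Y$.

The range of $M$ in \eqref{M} consists of the pairs $(f,g)$ with
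$g-Bf\in\range(X)$, and that of $\widetilde M$ consists of the pairs with
$g-B^*f\in\range(Y)$. Taking $e=(0,1)$ and $e=(1,z)$ in \eqref{prod}, we
obtain (a) and (b), respectively.
\end{proof}

Suppose that $p+q=n$ and that (a) holds, so that
$K=\begin{bmatrix}Y&X\end{bmatrix}$ is invertible. Let $\Pi_1$ and $\Pi_2$
be the coordinate projections onto the first $q$ and the last $p$
coordinates, and set
\begin{equation}\label{T}
T=\Pi_1K^{-1}BK+\Pi_2K^{-1}B^*K,\qquad D(z,w)=z\Pi_1+w\Pi_2 .
\end{equation}
Since $\Pi_1K^{-1}$ has kernel $\range(X)$ and $\Pi_2K^{-1}$ has kernel
$\range(Y)$, condition (b) becomes
\begin{equation}\label{nozero}
\det\bigl(T-D(z,\overline z)\bigr)\neq0\quad\text{for all }z\in\C .
\end{equation}
The determinant cannot vanish for $|z|>\|T\|$. Hence \eqref{nozero} is an
open condition on $T$.

\begin{lem}\label{nec}
An edge triple of type $(p,q)$ satisfies $p,q\ge1$ and $p+q\le n$. If
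$p+q=n$, then $p=q$.
\end{lem}

\begin{proof}
The trace of $\Delta(B)$ is zero. So if $p=0$ or $q=0$, then $B$ is normal,
and any of its eigenvectors violates (b). The inequality $p+q\le n$ follows
from (a). If $p+q=n$, the determinant in \eqref{nozero} equals
$\pm z^q\overline z^{\,p}+O(|z|^{n-1})$. Its winding number along a large
circle is $q-p$, and this must be zero.
\end{proof}

\section{The bi-rank $(6,6)$}\label{sec:66}

\begin{thm}\label{no66}
There is no edge state of bi-rank $(6,6)$ on $\C^2\otimes\C^4$.
\end{thm}

The proof is given in Section~\ref{generic}, after three lemmas that are
valid for $n=2k$ and $p=q=k$ with any $k$.

\subsection{A pair of commuting operators}

We partition $2k\times2k$ matrices into four $k\times k$ blocks, and assume
that
\begin{equation}\label{sep}
T=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
\spec(a)\cap\spec(d^*)=\emptyset .
\end{equation}
Let $\V$ be the space of all $A\in\C^{2k\times2k}$ for which $TA-AT^*$ is
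block diagonal, that is,
\begin{align}
aA_{12}-A_{12}d^*&=A_{11}c^*-bA_{22},\label{syl1}\\
dA_{21}-A_{21}a^*&=A_{22}b^*-cA_{11}.\label{syl2}
\end{align}
By \eqref{sep}, these Sylvester equations are uniquely solvable for $A_{12}$
and $A_{21}$. Thus the diagonal blocks are free coordinates on $\V$, we have
$\dim\V=2k^2$, and the off-diagonal blocks depend rationally on the entries
of $T$ and $\overline T$. The space $\V$ is closed under taking adjoints,
and for Hermitian $A$ the two equations are equivalent.

\begin{lem}\label{ZW}
For each $A\in\V$ there are unique $ZA,WA\in\V$ such that
\begin{align}
\Pi_1(ZA)&=\Pi_1TA,&(ZA)\Pi_2&=AT^*\Pi_2,\label{Z}\\
\Pi_2(WA)&=\Pi_2TA,&(WA)\Pi_1&=AT^*\Pi_1.\label{W}
\end{align}
The linear operators $Z$ and $W$ on $\V$ commute, and $(ZA)^*=W(A^*)$.
\end{lem}

\begin{proof}
Conditions \eqref{Z} prescribe the blocks $(1,1)$, $(1,2)$, and $(2,2)$ of
$ZA$. The two prescriptions for the block $(1,2)$ agree because $A\in\V$.
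Any matrix $R$ with these three blocks satisfies
\begin{equation}\label{auto}
(TR)_{12}=(TAT^*)_{12}=(RT^*)_{12},
\end{equation}
which is \eqref{syl1} for $R$. Equation \eqref{syl2} then determines the
remaining block. Taking adjoints, we see that $WA=(Z(A^*))^*$ is the unique
solution of \eqref{W} in $\V$. By \eqref{Z} and \eqref{W}, both $ZWA$ and
$WZA$ have the same diagonal blocks as $TAT^*$. Hence they are equal.
\end{proof}

For $A\in\V$ define
\[
\Phi(A)=\begin{bmatrix}A&WA\\ZA&ZWA\end{bmatrix}.
\]
By Lemma~\ref{ZW}, $\Phi(A)^*=\Phi(A^*)$.

\begin{lem}\label{ident}
Let $(B,X,Y)$ be a triple of type $(k,k)$ with $K$ invertible, and suppose
that the matrix $T$ in \eqref{T} satisfies \eqref{sep}. Then
$A=K^{-1}(K^{-1})^*$ belongs to $\V$, and
\[
(I_2\otimes K^{-1})M(I_2\otimes K^{-1})^*=\Phi(A).
\]
\end{lem}

\begin{proof}
Put $B_1=K^{-1}B(K^{-1})^*$ and $C_1=K^{-1}C(K^{-1})^*$. From \eqref{T} and
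the identities $\Pi_1K^{-1}X=0$, $\Pi_2K^{-1}Y=0$ we get
\[
\Pi_1TA=\Pi_1B_1,\quad \Pi_2TA=\Pi_2B_1^*,\quad
\Pi_1TB_1^*=\Pi_1C_1,\quad \Pi_2TB_1=\Pi_2C_1 .
\]
The adjoints of these identities are
\[
AT^*\Pi_1=B_1^*\Pi_1,\quad AT^*\Pi_2=B_1\Pi_2,\quad
B_1T^*\Pi_1=C_1\Pi_1,\quad B_1^*T^*\Pi_2=C_1\Pi_2 .
\]
Thus $(TA)_{12}=(B_1)_{12}=(AT^*)_{12}$, and since $A$ is Hermitian,
$A\in\V$.

Next, $B_1$ has the blocks prescribed for $ZA$ in \eqref{Z}, so it satisfies
\eqref{syl1} by \eqref{auto}. It satisfies \eqref{syl2} because
$(TB_1)_{21}=(C_1)_{21}=(B_1T^*)_{21}$. Hence $B_1=ZA$ and $B_1^*=WA$.

Finally, $C_1$ has the blocks prescribed for $Z(B_1^*)$, so it satisfies
\eqref{syl1}. Being Hermitian, it also satisfies \eqref{syl2}. Hence
$C_1=ZWA$.
\end{proof}

The next lemma pairs off non-real solutions in order to bound an inertia.
This device goes back to Hermite's method of counting real roots; for its
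use with positive functionals, see \cite{Bl}.

\begin{lem}\label{inertia}
If $T$ satisfies \eqref{nozero} and \eqref{sep}, then for every Hermitian
$A\in\V$ the matrix $\Phi(A)$ has at most $k^2$ positive eigenvalues.
\end{lem}

\begin{proof}
We first reduce to the case where $Z+iW$ has simple spectrum. The
discriminant of its characteristic polynomial is a rational function of the
entries of $T$ and $\overline T$. It is not identically zero. Indeed, let
$b=c=0$, $a=\diag(\alpha_\mu)$, and $d=\diag(\delta_\mu)$, with $2k$
distinct real diagonal entries. Then
\[
(Z+iW)(A_{11},A_{22})=(aA_{11}+iA_{11}a,\;A_{22}d+idA_{22}),
\]
and the eigenvalues $\alpha_\mu+i\alpha_\nu$, $\delta_\nu+i\delta_\mu$ are
distinct. So an arbitrarily small change of $T$ makes the spectrum simple.
Such a change preserves \eqref{nozero} and \eqref{sep}. If we keep $A_{11}$
and $A_{22}$ fixed, then $\Phi(A)$ stays Hermitian and changes continuously,
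so its number of positive eigenvalues does not decrease.

Now $\V$ has a basis of common eigenvectors of $Z$ and $W$. Let $E$ be one
of them, with $ZE=zE$ and $WE=wE$. By \eqref{Z} and \eqref{W},
\begin{equation}\label{eig}
\bigl(T-D(z,w)\bigr)E=0,\qquad
\bigl(T-D(\overline w,\overline z)\bigr)E^*=0 .
\end{equation}
Conversely, any matrix satisfying \eqref{eig} lies in $\V$ and is mapped by
$Z$ and $W$ to its multiples by $z$ and $w$. This applies to $fg^*$, where
$f$ is a nonzero column of $E$ and $g$ is a nonzero column of $E^*$. Since
the spectrum is simple, $E$ is a multiple of $fg^*$. Therefore
\[
\Phi(E)=\begin{bmatrix}1&w\\z&zw\end{bmatrix}\otimes E
\]
has rank one.

By \eqref{nozero} and \eqref{eig}, $w\ne\overline z$. Thus $E^*$, whose
eigenvalues are $(\overline w,\overline z)$, spans a different eigenline. It
follows that $\V$ has a basis $E_1,E_1^*,\ldots,E_{k^2},E_{k^2}^*$ of common
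eigenvectors. A Hermitian $A\in\V$ has the form
$\sum_j(\lambda_jE_j+\overline\lambda_jE_j^*)$, whence
\[
\Phi(A)=R+R^*,\qquad R=\sum_{j=1}^{k^2}\lambda_j\Phi(E_j),\qquad
\rank R\le k^2 .
\]
The quadratic form of $R+R^*$ vanishes on the kernel of $R$, which has
codimension at most $k^2$. This proves the lemma.
\end{proof}

\subsection{The generic case}\label{generic}

It remains to arrange \eqref{sep}. We cannot simply perturb $T$, because a
nearby matrix need not come from a PPT state. Instead, we perturb $B$ and
rotate the factorization \eqref{fact}.

\begin{lem}\label{perturb}
If an edge triple of type $(2,2)$ with $n=4$ exists, then there is one for
which $T$ satisfies \eqref{sep}.
\end{lem}

\begin{proof}
With $J=\diag(-I_2,I_2)$, equation \eqref{fact} reads $\Delta=KJK^*$, where
$\Delta=\Delta(B)$. In particular, $\Delta$ is invertible and
$K^*=JK^{-1}\Delta$. Therefore
\[
a=(K^{-1}BK)_{11},\qquad
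d^*=\bigl(K^*B(K^*)^{-1}\bigr)_{22}=(K^{-1}\Delta B\Delta^{-1}K)_{22}.
\]
Let $\rho(B,K)$ be the resultant of the characteristic polynomials of
$(K^{-1}BK)_{11}$ and $(K^{-1}\Delta B\Delta^{-1}K)_{22}$. We regard it as
defined for \emph{all} $B$ with $\Delta(B)$ invertible and \emph{all}
invertible $K$, whether or not \eqref{fact} holds. It is rational in the
entries of $B$, $\overline B$, and $K$, and so it is holomorphic in $K$.

Let $N=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$. For
$B=N\oplus(N+I_2)$ and $K=I_4$, the matrix $\Delta(B)$ is invertible and the
two blocks have spectra $\{0\}$ and $\{1\}$. Hence $\rho(B,I_4)\neq0$ for
this $B$, and therefore for a dense set of matrices $B$.

Now let $(B,X,Y)$ be the given edge triple. Choose $B'$ close to $B$ with
$\rho(B',I_4)\ne0$. At an invertible $K$, the map $K\mapsto KJK^*$ is a
submersion into the Hermitian matrices. So there is $K'$ close to $K$ with
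$K'JK'^*=\Delta(B')$. For Hermitian $H$, the matrix $K_H=K'\exp(iJH)$ also
satisfies $K_HJK_H^*=\Delta(B')$.

The function $H\mapsto\rho(B',K'\exp(iJH))$ is entire on $\C^{4\times4}$. It
is not identically zero, since the exponential map is onto the invertible
matrices. The Hermitian matrices are a real form of $\C^{4\times4}$, so this
function is nonzero at some arbitrarily small Hermitian $H$. Then $B'$ and
the columns of $K_H$ form a triple of type $(2,2)$ satisfying \eqref{sep}.
It is an edge triple, because $K_H$ is invertible and \eqref{nozero} is an
open condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no66}]
Suppose that such a state exists. It has full support, since otherwise its
range would be all of $\C^2\otimes\mathcal H$ with $\dim\mathcal H=3$, the
same would hold for its partial transpose, and \eqref{prod} would be
solvable. By Lemmas \ref{red} and \ref{perturb}, there is an edge triple of
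type $(2,2)$ satisfying \eqref{sep}. Its state $M$ has six positive
eigenvalues. By Lemmas \ref{ident} and \ref{inertia}, it has at most four.
\end{proof}

\begin{rem}
When $Z+iW$ has simple spectrum, the argument above writes
\[
M=\sum_{j=1}^{2k^2}\begin{bmatrix}1&w_j\\z_j&z_jw_j\end{bmatrix}\otimes F_j,
\qquad \rank F_j\le1 .
\]
If $w_j=\overline z_j$ and $F_j\ge0$ for all $j$, this is a separable
representation, and it corresponds as in \cite{W,KSW} to a normal completion
of $B$ with eigenvalues $z_j$. In general it is the analogue of such a
completion for an indefinite inner product. For an edge state the inertia
count requires $3k\le k^2$. We show next that this is the correct threshold.
\end{rem}

\section{Construction of edge states}\label{sec:constr}

All our examples have a diagonal self-commutator, whose obvious
factorization we modify by hyperbolic rotations.

\begin{lem}\label{rot}
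Let $\Delta=\Delta(B)$ be diagonal, with $p$ positive and $q$ negative
entries. Choose disjoint pairs of indices $(i,j)$ with
$\Delta_{ii}>0>\Delta_{jj}$. For each pair choose $\theta\in\C$ with
$|\theta|<1$, and put
\[
\sigma=\theta\sqrt{-\Delta_{jj}/\Delta_{ii}},\qquad
\tau=\overline\theta\sqrt{-\Delta_{ii}/\Delta_{jj}} .
\]
Then there is a triple $(B,X,Y)$ of type $(p,q)$ which satisfies condition
{\rm(a)} of Lemma~\ref{red} and has the following properties:
\begin{itemize}
\item[(i)] $\xi\in\range(X)$ if and only if $\xi_j=\sigma\xi_i$ for each
pair, and $\xi_j=0$ for each unpaired index with $\Delta_{jj}\le0$;
\item[(ii)] $\eta\in\range(Y)$ if and only if $\eta_i=\tau\eta_j$ for each
pair, and $\eta_i=0$ for each unpaired index with $\Delta_{ii}\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
For an unpaired index $i$ with $\Delta_{ii}\neq0$, take
$|\Delta_{ii}|^{1/2}e_i$ as a column of $X$ or of $Y$, according to the sign
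of $\Delta_{ii}$. For a pair, take the columns
\[
x=\frac{|\Delta_{ii}|^{1/2}e_i+\theta|\Delta_{jj}|^{1/2}e_j}
{\sqrt{1-|\theta|^2}},\qquad
y=\frac{\overline\theta|\Delta_{ii}|^{1/2}e_i+|\Delta_{jj}|^{1/2}e_j}
{\sqrt{1-|\theta|^2}} .
\]
They are linearly independent, and
$xx^*-yy^*=\Delta_{ii}e_ie_i^*+\Delta_{jj}e_je_j^*$.
\end{proof}

Below we write $\xi=(zI_n-B)f$ and $\eta=(\overline zI_n-B^*)f$.

\subsection{The case $p+q<n$}

\begin{thm}\label{sub}
If $n\ge4$, $p,q\ge1$, and $p+q\le n-1$, then an edge triple of type $(p,q)$
exists.
\end{thm}

\begin{proof}
Let $B$ be the weighted shift $Be_j=b_je_{j+1}$, with
$b_1,\ldots,b_{n-1}>0$ and $b_0=b_n=0$. Then $\Delta(B)$ is diagonal, and
\[
\Delta_{jj}=b_j^2-b_{j-1}^2,\qquad \xi_j=zf_j-b_{j-1}f_{j-1},\qquad
\eta_j=\overline zf_j-b_jf_{j+1}.
\]
Passing to the partial transpose interchanges $p$ and $q$, so two cases
suffice.

\textbf{Case 1: $p=q=1$.} We follow the pattern of the example in \cite{H}.
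Let $b_1=\cdots=b_{n-1}=1$, and apply Lemma~\ref{rot} to the pair $(1,n)$
with $\theta=1/2$. A solution of \eqref{sys} satisfies
\[
zf_j=f_{j-1},\quad \overline zf_j=f_{j+1}\quad(2\le j\le n-1),\qquad
zf_n-f_{n-1}=zf_1/2 .
\]
If $f_2=0$, then $f=0$. If $f_2\ne0$, then, since $n\ge4$, the equations
$zf_3=f_2$ and $\overline zf_2=f_3$ give $|z|=1$. Consequently
$zf_n=f_{n-1}$, so $f_1=0$. This contradicts $f_1=zf_2$.

\textbf{Case 2: $p\ge2$.} Put $\delta=n-p-q\ge1$ and $\nu=n-q\ge\delta+2$.
Choose the weights so that
\[
b_1=\cdots=b_{\delta+1}<b_{\delta+2}<\cdots<b_\nu,\qquad
b_\nu>b_{\nu+1}>\cdots>b_n=0 .
\]
Then $\Delta_{jj}$ is zero for $2\le j\le\delta+1$, negative for $j>\nu$,
and positive for the remaining $p$ indices. If $q\ge2$, apply
Lemma~\ref{rot} to the pair $(\nu,n-1)$ with a small $\theta>0$. If $q=1$,
use no pair, and put $\sigma=\tau=0$. In either case, a solution of
\eqref{sys} satisfies
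\begin{gather*}
\eta_j=0\quad(j<\nu),\qquad \eta_\nu=\tau\eta_{n-1},\qquad \xi_2=0,\\
\xi_j=0\quad(j>\nu,\ j\ne n-1),\qquad
\xi_{n-1}=\sigma\xi_\nu\quad(\text{if }q\ge2).
\end{gather*}

Suppose that $f_1=0$. Then $f_2=\cdots=f_\nu=0$, so $\xi_\nu=0$, and hence
$\xi_j=0$ for all $j>\nu$. For $z\ne0$ this gives $f=0$. For $z=0$ it gives
$f_j=0$ for $j<n$. The equation $\eta_\nu=\tau\eta_{n-1}$ then reads
$\tau b_{n-1}f_n=0$ if $q\ge2$, and $b_{n-1}f_n=0$ if $q=1$. So $f=0$ again.

Suppose now that $f_1=1$. From $\xi_2=\eta_1=0$ we get $|z|=b_1$. The
equations $\eta_j=0$ for $j<\nu$ show that $|f_\nu|$ is a positive constant
independent of $z$ and $\theta$. The equations for $\xi_j$ with $j>\nu$
determine the remaining coordinates, which stay bounded as $\theta\to0$,
uniformly in $z$. Therefore
\[
(b_1^2-b_\nu^2)f_\nu=z\eta_\nu+b_\nu\xi_{\nu+1}
\]
is $O(\theta)$ if $q\ge2$, and is zero if $q=1$. Since $b_1\neq b_\nu$, this
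is impossible for small $\theta$.
\end{proof}

\subsection{The case $p=q=n/2$}

\begin{thm}\label{crit}
For every $k\ge3$ there is an edge triple of type $(k,k)$ with $n=2k$.
\end{thm}

\begin{proof}
Denote the standard basis of $\C^{2k}$ by $u_1,v_1,\ldots,u_k,v_k$. Fix
distinct positive numbers $h_1,\ldots,h_k$. Let
$\gamma_2,\ldots,\gamma_{k-1}$ be small real parameters, and put
$\gamma_j=0$ for all other $j$. Define
\[
Bu_j=h_jv_j,\qquad Bv_j=\gamma_{j+1}u_{j+2}\qquad(1\le j\le k),
\]
where terms with a zero coefficient are omitted. Then $\Delta(B)$ is
diagonal, with the entry $h_j^2-\gamma_{j-1}^2>0$ at $u_j$ and the entry
$\gamma_{j+1}^2-h_j^2<0$ at $v_j$. Apply Lemma~\ref{rot} to the pairs
$(u_{j+1},v_j)$, $1\le j\le k-1$, with small parameters $\theta_j$. Denote
the resulting coefficients by $\sigma_j$ and $\tau_j$, and put
$\sigma_k=\tau_0=0$.

When all parameters vanish, \eqref{sys} with $z=0$ has only the zero
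solution, and this persists for small parameters. For $z\ne0$ write
\[
f=\sum_{j=1}^k\bigl(z^{1-j}\alpha_ju_j+z^{-j}\beta_jv_j\bigr),\qquad
t=|z|^2 .
\]
Then \eqref{sys} becomes
\begin{equation}\label{chain}
\begin{aligned}
\beta_j-h_j\alpha_j&=\sigma_j(\alpha_{j+1}-\gamma_j\beta_{j-1}),\\
t\alpha_j-h_j\beta_j&=\tau_{j-1}(t\beta_{j-1}-\gamma_j\alpha_{j+1}),
\end{aligned}
\qquad 1\le j\le k .
\end{equation}
The determinant $P(t)$ of this system is a polynomial of degree at most $k$.
We fix its sign so that it equals $\prod_j(t-h_j^2)$ when all parameters
vanish. On a small ball in the space of parameters, $P$ has $k$ simple roots
$t_j$, with $t_j$ close to $h_j^2$, and they are real-analytic functions of
the parameters. It suffices to find a point of the ball at which no $t_j$ is
real.

First let $k=3$, and write $\gamma=\gamma_2$. For $t\neq h_1^2,h_3^2$, the
equations with $j=1$ and $j=3$ give
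\[
\beta_1=\frac{t\sigma_1}{t-h_1^2}\,\alpha_2,\qquad
\alpha_3=\frac{t\tau_2}{t-h_3^2}\,\beta_2 .
\]
Substituting these into the equations with $j=2$, and using
$\sigma_j\tau_j=|\theta_j|^2$, we find
\begin{equation}\label{P3}
\begin{split}
P(t)={}&t\bigl[(1-|\theta_1|^2)t-h_1^2\bigr]
\bigl[(1-|\theta_2|^2)t-h_3^2\bigr]\\
&-\bigl[h_2(t-h_1^2)-\gamma\sigma_1\sigma_2t\bigr]
\bigl[h_2(t-h_3^2)-\gamma\tau_1\tau_2t\bigr].
\end{split}
\end{equation}
Here $\sigma_1\sigma_2=\kappa\theta_1\theta_2$ and
$\tau_1\tau_2=\kappa^{-1}\overline{\theta_1\theta_2}$, where
$\kappa=\sqrt{(h_1^2-\gamma^2)/(h_3^2-\gamma^2)}$. Hence, for real $t$,
\begin{align*}
\Im P(t)&=h_2\gamma t\,\Im(\theta_1\theta_2)
\bigl[\kappa(t-h_3^2)-\kappa^{-1}(t-h_1^2)\bigr]\\
&=\frac{h_2\gamma\,(h_1^2-h_3^2)\Im(\theta_1\theta_2)}
{\sqrt{(h_1^2-\gamma^2)(h_3^2-\gamma^2)}}\;t\,(t-\gamma^2).
\end{align*}
If $\gamma\Im(\theta_1\theta_2)\ne0$, a real root of $P$ must therefore be
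$0$ or $\gamma^2$. For small parameters the roots are close to the numbers
$h_j^2$, so none of them is real.

Now let $k\ge3$ be arbitrary, and fix $j$. Choose $i$ with $2\le i\le k-1$
and $|i-j|\le1$, and set all parameters other than
$\theta_{i-1},\theta_i,\gamma_i$ equal to zero. Then \eqref{chain} splits
into the system just studied, for the indices $i-1,i,i+1$, and uncoupled
systems for the other indices. Thus the real-analytic function $\Im t_j$
does not vanish identically on the ball. As this holds for every $j$, the
product $\prod_j\Im t_j$ does not vanish identically either.
\end{proof}

\begin{ex}
Take $k=3$, $(h_1^2,h_2^2,h_3^2)=(2,1,5)$, $\gamma=1$, $\theta_1=1/2$, and
$\theta_2=i/2$. Then
\[
B=\begin{bmatrix}
0&0&0&0&0&0\\ \sqrt2&0&0&0&0&0\\ 0&0&0&0&0&0\\
0&0&1&0&0&0\\ 0&1&0&0&0&0\\ 0&0&0&0&\sqrt5&0
\end{bmatrix},\quad
X=\frac1{\sqrt3}\begin{bmatrix}
\sqrt6&0&0\\0&1&0\\0&2&0\\0&0&i\\0&0&4\\0&0&0
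\end{bmatrix},\quad
Y=\frac1{\sqrt3}\begin{bmatrix}
0&0&0\\2&0&0\\1&0&0\\0&2&0\\0&-2i&0\\0&0&\sqrt{15}
\end{bmatrix},
\]
and both sides of \eqref{fact} equal $\diag(2,-1,1,-1,4,-5)$. For $z=0$,
system \eqref{sys} has only the zero solution. Formula \eqref{P3} gives
$\Im P(t)=-\frac38t(t-1)$ for real $t$, and $P(1)=\frac54$. So $P$ has no
positive root, and \eqref{M} is an edge state of bi-rank $(9,9)$ on
$\C^2\otimes\C^6$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
Put $p=r-n$ and $q=s-n$. For $n\le3$ every PPT state is separable (see
\cite{Wor} or \cite[Section 5]{KSW}), so there are no edge states. The other
conditions are necessary by Lemmas \ref{red}, \ref{nec} and
Theorem~\ref{no66}. They are sufficient by Theorems \ref{sub} and
\ref{crit}.
\end{proof}

The assumption of full support is easily removed.

\begin{cor}
Let $\nu=\min\{n,r-1,s-1\}$. An edge state of bi-rank $(r,s)$ on
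$\C^2\otimes\C^n$ exists if and only if $\nu\ge4$ and either
$r+s\le3\nu-1$ or $r=s=3\nu/2\ge9$.
\end{cor}

\begin{proof}
For sufficiency, apply Theorem~\ref{main} on $\C^2\otimes\C^\nu$.
Conversely, an edge state has full support on some $\C^2\otimes\mathcal H$,
and $4\le\dim\mathcal H\le\nu$ by Theorem~\ref{main}. If
$\dim\mathcal H=\nu$, the same theorem gives the claim. Otherwise it gives
$r+s\le3(\nu-1)$.
\end{proof}

\section{Larger systems}\label{sec:mn}

The proof of Theorem~\ref{no66} moved a state into general position while
keeping its bi-rank. For larger $m$, the same step produces edge states.
Perturbations at fixed bi-rank were studied numerically, with dimension
counts, in \cite{LMS}. We will use the following observation. If $M\ge0$ has
a kernel of dimension $k$, and a Hermitian matrix close enough to $M$
annihilates a subspace of dimension $k$, then that matrix is positive
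semidefinite and its kernel is exactly this subspace.

\subsection{The case $k+l>m+n-2$}

\begin{thm}\label{mn}
Let $m=m_1+m_2$ and $n=n_1+n_2$ with positive integer summands. If
\[
0\le k\le(m_1-1)(n_1-1),\quad 0\le l\le(m_2-1)(n_2-1),\quad
k+l\ge m+n-1,
\]
then there is an edge state on $\C^m\otimes\C^n$ of bi-rank $(mn-k,mn-l)$.
\end{thm}

\begin{proof}
Consider $e(z)=(1,z,\ldots,z^{m_1-1})$ and $f(z)=(1,z,\ldots,z^{n_1-1})$, as
in \cite{Par}. The vectors $e(z)\otimes f(z)$ span a space of dimension
$m_1+n_1-1$, while the vectors $\overline{e(z)}\otimes f(z)$ span all of
$\C^{m_1}\otimes\C^{n_1}$. A finite sum of the corresponding product states
thus has a kernel of dimension $(m_1-1)(n_1-1)$ and an invertible partial
transpose. Adding further product states one at a time, we obtain $M_1\ge0$
with $\dim\ker M_1=k$ and $\widetilde M_1>0$. Similarly, there is $M_2>0$ on
$\C^{m_2}\otimes\C^{n_2}$ with $\widetilde M_2\ge0$ and
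$\dim\ker\widetilde M_2=l$.

Let $M_0=M_1\oplus M_2\oplus I$, where $I$ acts on the two remaining
summands of $\C^m\otimes\C^n$. This is a PPT state, and
\[
\mathcal D_0=\ker M_0\subset\C^{m_1}\otimes\C^{n_1},\qquad
\mathcal E_0=\ker\widetilde M_0\subset\C^{m_2}\otimes\C^{n_2}.
\]
For subspaces $\mathcal D$, $\mathcal E$ of dimensions $k$, $l$, consider
the real linear spaces
\[
\mathcal A(\mathcal D)=\{H=H^*\colon H\mathcal D=0\},\qquad
\mathcal B(\mathcal E)=\{H=H^*\colon \widetilde H\mathcal E=0\}.
\]
We claim that $\mathcal A(\mathcal D_0)+\mathcal B(\mathcal E_0)$ contains
all Hermitian matrices. Let $H$ be Hermitian and supported on the entry
$((i,j),(i',j'))$ and its mirror image. If neither $(i,j)$ nor $(i',j')$
lies in the first block of indices, then $H\in\mathcal A(\mathcal D_0)$.
Otherwise neither $(i',j)$ nor $(i,j')$ lies in the second block, and then
$H\in\mathcal B(\mathcal E_0)$. This proves the claim.

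By the claim, $\mathcal A(\mathcal D)\cap\mathcal B(\mathcal E)$ has
constant dimension and varies continuously for $(\mathcal D,\mathcal E)$
near $(\mathcal D_0,\mathcal E_0)$. So it contains a matrix $M$ close to
$M_0$, which is a PPT state with $\ker M=\mathcal D$ and
$\ker\widetilde M=\mathcal E$.

For fixed $e,f\neq0$, the conditions $e\otimes f\perp\mathcal D$ and
$\overline e\otimes f\perp\mathcal E$ define a submanifold of real
codimension $2(k+l)$ in the product of the two Grassmannians. The lines
spanned by $e$ and $f$ depend on $2(m+n-2)<2(k+l)$ real parameters. Hence
\eqref{prod} has no nontrivial solution for almost all
$(\mathcal D,\mathcal E)$.
\end{proof}

\begin{cor}
If $m,n\ge12$, then for all $k,l\ge0$ with $k+l=m+n-1$ there is an edge
state on $\C^m\otimes\C^n$ of bi-rank $(mn-k,mn-l)$.
\end{cor}

\begin{proof}
Take $m_1=\lfloor m/2\rfloor$ and $n_1=\lfloor n/2\rfloor$. Then
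$\mu=m_1-1$ and $\nu=n_1-1$ are at least $5$, and so
$m+n-1\le2\mu+2\nu+5\le\mu\nu\le(m_2-1)(n_2-1)$.
\end{proof}

\subsection{Corank one}

\begin{thm}\label{corank}
For every $n\ge6$ there is an edge state on $\C^n\otimes\C^n$ of bi-rank
$(n^2-1,n^2-2n+3)$.
\end{thm}

Together with \cite{CKK}, this gives existence for all $n\ge3$. As in
\cite{KKL,CKK}, we set $2n-3$ bilinear equations against one sesquilinear
equation. We make no claim about the particular states proposed in
\cite{CKK}.

\begin{proof}
We construct the partial transpose of the required state. Let $F$ be the
flip $e\otimes f\mapsto f\otimes e$, let $\Lambda$ be the antisymmetric
subspace, and let $\omega=\sum_ie_i\otimes e_i$. Put
\[
Q=\begin{bmatrix}I_{n-1}+\mathbf 1\mathbf 1^T&-n\mathbf 1\\
-n\mathbf 1^T&n(n-1)\end{bmatrix},\qquad
\mathbf 1=(1,\ldots,1)^T\in\C^{n-1}.
\]
Then $Q\ge0$, and $\ker Q$ is spanned by $(1,\ldots,1)^T\in\C^n$. Since
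$n\ge6$, there is a graph $G$ with $2n-3$ edges on the vertices
$1,\ldots,n-1$. Let $w_{ij}=1$ if $\{i,j\}$ is an edge of $G$, and
$w_{ij}=n+1$ otherwise. Define
\[
M_0=\sum_{i,j}Q_{ij}\,e_ie_j^*\otimes e_je_i^*
+\sum_{i\ne j}w_{ij}\,e_ie_i^*\otimes e_je_j^* .
\]
This matrix commutes with $F$. It is the direct sum of the positive scalars
$Q_{ii}$ and the blocks
$\left[\begin{smallmatrix}w_{ij}&Q_{ij}\\Q_{ij}&w_{ij}\end{smallmatrix}\right]$,
$i<j$. Hence $M_0\ge0$, and its kernel $\mathcal E_0\subset\Lambda$ has
dimension $2n-3$. The matrix $\widetilde M_0$ is the direct sum of $Q$ and
the scalars $w_{ij}$, $i\ne j$. Hence $\widetilde M_0\ge0$, and its kernel
is spanned by $\omega$.

The Grassmannian of planes in $\C^n$ has complex dimension $2n-4$. So there
are subspaces $\mathcal E\subset\Lambda$ of dimension $2n-3$, arbitrarily
close to $\mathcal E_0$, to which no nonzero vector $e\otimes f-f\otimes e$
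is orthogonal. Choose a unitary $U$ close to the identity which commutes
with $F$ and maps $\mathcal E_0$ onto such an $\mathcal E$.

Let $\varphi$ be the linear map given by $\varphi(S_1\otimes S_2)=S_2S_1$.
For every matrix $H$ we have
\[
\widetilde H\omega=(I_n\otimes\varphi(H))\omega,\qquad
\varphi(H)^*=\varphi(FH^*F).
\]
Thus $\varphi(M_0)=0$, and $\varphi(UM_0U^*)$ is a small Hermitian matrix.
Write it as $\sum_i\lambda_ix_ix_i^*$ with orthonormal $x_i$, and put
\[
M=UM_0U^*-\sum_i\lambda_i\,x_ix_i^*\otimes x_ix_i^* .
\]
Then $M$ is Hermitian and close to $M_0$. It annihilates $\mathcal E$,
because the vectors $x_i\otimes x_i$ are orthogonal to $\Lambda$. Also
$\varphi(M)=0$, so $\widetilde M\omega=0$. Therefore $M$ is a PPT state with
$\ker M=\mathcal E$ and $\ker\widetilde M=\C\omega$.

Suppose that $e,f\ne0$ satisfy \eqref{prod}. The first condition shows that
$e\otimes f-f\otimes e\perp\mathcal E$, so $f$ is a multiple of $e$. The
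second shows that $e^*f=0$. This is impossible, and so $M$ and
$\widetilde M$ are edge states.
\end{proof}

For $m=2$, Theorem~\ref{main} shows that, under equality in \eqref{kkl},
condition \eqref{kraw} is sufficient for an edge state to exist except when
$n=2$ or $n=4$. For larger $m$, Theorem~\ref{corank} treats only one family
of solutions of \eqref{kraw}.

\medskip

\textbf{Open problem:} Let $m,n\ge3$ and $k+l=m+n-2$. Does \eqref{kraw}
imply that there is an edge state of bi-rank $(mn-k,mn-l)$?

\begin{thebibliography}{99}

\bibitem{AGKL} R.~Augusiak, J.~Grabowski, M.~Ku\'s, and M.~Lewenstein,
Searching for extremal PPT entangled states, \emph{Opt. Commun.} 283 (2010),
805--813.

\bibitem{Bl} G.~Blekherman, Nonnegative polynomials and sums of squares,
\emph{J. Amer. Math. Soc.} 25 (2012), 617--635.

\bibitem{CD} L.~Chen and D.~\v Z.~Djokovi\'c, Qubit-qudit states with
positive partial transpose, \emph{Phys. Rev. A} 86 (2012), 062332.

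\bibitem{CKK} J.~Choi, Y.-H.~Kiem, and S.-H.~Kye, Entangled edge states of
corank one with positive partial transposes, \emph{J. Math. Phys.} 61
(2020), 062202; arXiv:1903.10745.

\bibitem{HaK} K.~H.~Han and S.-H.~Kye, Bi-qutrit entangled edge states of
positive partial transposes with largest ranks, arXiv:2606.16265.

\bibitem{H} P.~Horodecki, Separability criterion and inseparable mixed
states with positive partial transposition, \emph{Phys. Lett. A} 232 (1997),
333--339.

\bibitem{KSW} D.~S.~Kaliuzhnyi-Verbovetskyi, I.~M.~Spitkovsky, and
H.~J.~Woerdeman, Matrices with normal defect one, \emph{Oper. Matrices} 3
(2009), 401--438.

\bibitem{KKL} Y.-H.~Kiem, S.-H.~Kye, and J.~Lee, Existence of product
vectors and their partial conjugates in a pair of spaces, \emph{J. Math.
Phys.} 52 (2011), 122201.

\bibitem{KCKL} B.~Kraus, J.~I.~Cirac, S.~Karnas, and M.~Lewenstein,
Separability in $2\times N$ composite quantum systems, \emph{Phys. Rev. A}
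61 (2000), 062302.

\bibitem{KO} S.-H.~Kye and H.~Osaka, Classification of bi-qutrit positive
partial transpose entangled edge states by their ranks, \emph{J. Math.
Phys.} 53 (2012), 052201.

\bibitem{LMS} J.~M.~Leinaas, J.~Myrheim, and P.~\O.~Sollid, Numerical
studies of entangled positive-partial-transpose states in composite quantum
systems, \emph{Phys. Rev. A} 81 (2010), 062329.

\bibitem{LKCH} M.~Lewenstein, B.~Kraus, J.~I.~Cirac, and P.~Horodecki,
Optimization of entanglement witnesses, \emph{Phys. Rev. A} 62 (2000),
052310.

\bibitem{Par} K.~R.~Parthasarathy, On the maximal dimension of a completely
entangled subspace for finite level quantum systems, \emph{Proc. Indian
Acad. Sci. Math. Sci.} 114 (2004), 365--374.

\bibitem{SKL} J.~Samsonowicz, M.~Ku\'s, and M.~Lewenstein, Separability,
entanglement, and full families of commuting normal matrices, \emph{Phys.
Rev. A} 76 (2007), 022314.

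\bibitem{W} H.~J.~Woerdeman, The separability problem and normal
completions, \emph{Linear Algebra Appl.} 376 (2004), 85--95.

\bibitem{Wor} S.~L.~Woronowicz, Positive maps of low dimensional matrix
algebras, \emph{Rep. Math. Phys.} 10 (1976), 165--183.

\end{thebibliography}

\end{document}
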